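\documentclass[letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{swf}{Function}

\newcommand{\ev}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\spn}{span}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1.}}

\title{Belief-Averaging and Relative Utilitarianism from Fewer Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Brandl} uses six axioms to single out the social welfare function that averages the beliefs of subjective expected utility maximizers and adds their normalized utility functions. We show that one axiom, no belief imposition, is redundant, and that a second, continuity, is not needed at generic profiles. The five axioms that remain after removing the first are independent. They yield the characterization exactly when there are at least three agents and four outcomes. With three outcomes, they still force belief-averaging but not relative utilitarianism. This answers the questions left open by Brandl. Without anonymity, utility weights remain constant and beliefs are aggregated along a ranking of the agents.
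\end{abstract}

The aggregation theorem of \citet{Harsanyi} says that a Paretian society of expected utility maximizers adds up its members' utility functions with some weights. When the members also disagree about probabilities, the Pareto principle is too demanding \citep{Mongin}. \citet{GSS} restrict it to acts whose distribution of outcomes is not in dispute and find that beliefs and utility functions are both aggregated linearly. Neither result says what the weights are. For lotteries, \citet{DM} determine them through axioms that compare different preference profiles. They arrive at \emph{relative utilitarianism}, the sum of the utility functions after scaling each to the unit interval.

\citet{Brandl} carries this program over to the model of \citet{Savage}. His solution, \emph{belief-averaging and relative utilitarianism} (BARU), pairs the relative utilitarian sum with the mean of the agents' beliefs. It is derived from restricted monotonicity, independence of redundant acts, faithfulness, no belief imposition, continuity, and anonymity, for at least three agents and four outcomes. The theorem leaves out the common utility profiles, at which any two agents have equal or opposite utility functions. Brandl asks whether no belief imposition can be dispensed with, and whether two agents or three outcomes suffice.

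The main result of this paper removes no belief imposition and nearly removes continuity. The other four axioms force BARU at every generic profile. In particular, a rule that satisfies them averages the beliefs at these profiles even though no axiom asks for positive belief weights or for any regularity. Continuity, in a weak form, serves only to extend the formula to the remaining profiles. Table~\ref{tab:results} compares the statements.

We also show that neither size requirement can be relaxed, even if no belief imposition is kept. With two agents, both halves of BARU fail. With three outcomes and at least three agents, beliefs must still be averaged, but there is a nonlinear variant of relative utilitarianism that meets all axioms.

\begin{table}[t]
\centering
\begin{tabularx}{\textwidth}{lXXl}
\toprule
& Further axioms & Conclusion & Profiles\\
\midrule
\citet{Brandl} & anonymity, continuity, no belief imposition & BARU & non-common utility\\
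Theorem~\ref{thm:main}(ii) & anonymity, continuity & BARU & non-common utility\\
Theorem~\ref{thm:main}(i) & anonymity & BARU & generic\\
Proposition~\ref{prop:ranking} & continuity & ranked beliefs, weighted utilities & non-common utility\\
\bottomrule
\end{tabularx}
\caption{Every row also assumes restricted monotonicity, independence of redundant acts, and faithfulness.}
\label{tab:results}
\end{table}

\paragraph{Discussion of the axioms}
Brandl first shows that each agent has weights that depend only on that agent's preferences. No belief imposition keeps the belief weights away from zero, and continuity fixes their signs. Independence of redundant acts enters last and makes the weights constant. We apply this axiom first, at the profiles where it is most powerful.

\begin{example}
Agent 1 is certain that an event $E$ occurs, and Agent 2 is certain that it does not. An act can offer Agent 1 any gamble between her best and worst outcomes on $E$, and offer Agent 2 any gamble between his best and worst outcomes outside $E$. Such acts produce every pair of expected utilities in $[0,1]^2$. All other outcomes are therefore redundant, no matter how the agents value them. Moreover, if society's belief is an affine combination of the two beliefs, the weight of Agent 1 is society's probability of $E$. It cannot be negative.
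\end{example}

At profiles of this kind we can change the agents' preferences a step at a time without changing their weights, until the two agents have exchanged roles. Anonymity then makes the weights equal. Restricted monotonicity carries this conclusion to other profiles with the help of a third agent.

Sections~\ref{sec:model} and~\ref{sec:axioms} set up the model. Two of Brandl's axioms have to be weakened for BARU to satisfy them, and we explain this there. Section~\ref{sec:results} has the characterization and Section~\ref{sec:independence} shows that its hypotheses are needed. Section~\ref{sec:literature} reviews related work. All proofs are collected in the appendix.

\section{Preferences and Social Welfare Functions}\label{sec:model}

The model is that of \citet{Brandl}. The \textbf{states} form a measurable space $(\Omega,\cE)$. A \textbf{belief} is a countably additive, non-atomic probability measure on it, and we assume that one exists. The set $O$ of \textbf{outcomes} carries a sigma-algebra that separates any two outcomes. (Outcomes that are not separated cannot be told apart by any preference and are identified.) An \textbf{act} is a measurable map $f\colon\Omega\to O$. We write $xEy$ for the act that gives $x$ on $E$ and $y$ elsewhere. For a sub-sigma-algebra $\cE'\subset\cE$ and $O'\subset O$, let $\cA(\cE',O')$ be the set of $\cE'$-measurable acts with values in $O'$.

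A \textbf{utility function} is a bounded measurable map $u\colon O\to\mathbb R$. The set $\cU$ contains those with infimum $0$ and supremum $1$, and $\cU^*\subset\cU$ those that attain both. Linear algebra with utility functions takes place in the space $V$ of utility functions modulo constants. We write $u\equiv u'$ if $u$ is a positive multiple of $u'$ in $V$. Two utility functions are \textbf{parallel} if they are linearly dependent in $V$. For $u,u'\in\cU$ this means $u'\in\{u,1-u\}$. Linear algebra with beliefs takes place in the space of signed measures.

A \textbf{preference relation} orders the acts by $\int u\circ f\,d\pi$ for some belief $\pi$ and utility function $u$. It is \textbf{complete indifference} if $u$ is constant. Otherwise, $\pi$ is unique, and so is $u$ once we require $u\in\cU$.

The set $I$ of \textbf{agents} is finite. Unless we say otherwise, $|I|\ge3$ and $|O|\ge4$. A \textbf{profile} $P=(\succcurlyeq_i)_{i\in I}$ lists one preference relation per agent. The set $I_P$ of \textbf{concerned} agents consists of those who are not completely indifferent. A concerned agent has belief $\pi_i$, utility function $u_i\in\cU$, and expected utility $\ev_i(f)=\int u_i\circ f\,d\pi_i$. The profile $P_J$ arises from $P$ by making everyone outside $J$ completely indifferent, and $P_{\sim i}=P_{I\setminus\{i\}}$.

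A \textbf{social welfare function} (SWF) $\Phi$ assigns a preference relation to each profile. It is \textbf{BARU} at $P$ if $\Phi(P)$ is represented by
\[
\frac1{|I_P|}\sum_{i\in I_P}\pi_i\qquad\text{and}\qquad\sum_{i\in I_P}u_i .
\]
For $I_P=\emptyset$, this and similar formulas stand for complete indifference.

\section{Axioms for Social Welfare Functions}\label{sec:axioms}

Say that several beliefs \emph{agree about} an act if it has the same distribution of outcomes under each of them.

\textbf{Restricted monotonicity.} Let $i\in I_P$. Let $M$ consist of $\pi_i$ and the belief of $\Phi(P_{\sim i})$; if $\Phi(P_{\sim i})$ is complete indifference, let $M=\{\pi_j\colon j\in I_P\}$ instead. Suppose the beliefs in $M$ agree about $f$ and about $g$, and $\Phi(P_{\sim i})$ is indifferent between $f$ and $g$. Then $\Phi(P)$ ranks $f$ and $g$ as agent $i$ does.

\textbf{Independence of redundant acts.} The set $\cA'=\cA(\cE',O')$ is \emph{co-redundant} for $P$ if the concerned agents' beliefs are non-atomic on $\cE'$ and, for each act $f$, some $g\in\cA'$ satisfies $f\sim_i g$ for all $i$. If such a set is co-redundant for $P$ and $P'$ and the two profiles coincide on it, then so do $\Phi(P)$ and $\Phi(P')$.

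\textbf{Faithfulness.} If $I_P=\emptyset$, then $\Phi(P)$ is complete indifference.

\textbf{Continuity.} Write $P^n\to P$ if all these profiles have the same concerned agents, and the beliefs and utility functions of those agents converge uniformly on events and outcomes, respectively. If $P^n\to P$ and every $\Phi(P^n)$ weakly prefers $f$ to $g$, then so does $\Phi(P)$.

\textbf{Anonymity.} Permuting the relations in a profile does not change $\Phi$.

\medskip
Brandl's sixth axiom, \textbf{no belief imposition}, is not assumed here. It applies when $i$ is concerned and neither $\Phi(P)$ nor $\Phi(P_{\sim i})$ is complete indifference. It says that the belief of $\Phi(P)$ can equal $\pi_i$ only if the belief of $\Phi(P_{\sim i})$ does.

Our restricted monotonicity and continuity are weaker than the versions in \citet{Brandl}. Some weakening is unavoidable, since BARU violates both of those when they are read literally.

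First, if $\Phi(P_{\sim i})$ is complete indifference, the original monotonicity axiom lets any belief represent it and so requires $\Phi(P)={\succcurlyeq_i}$. But with three concerned agents and $u_2=1-u_1$, BARU is completely indifferent at $P_{\sim3}$ and has belief $(\pi_1+\pi_2+\pi_3)/3$ at $P$. Our definition differs from the original only when $\Phi(P_{\sim i})$ is complete indifference.

Second, the original continuity axiom uses a topology in which complete indifference has no neighborhood but the whole space. Every neighborhood of $P_{\{i\}}$ then contains $P$. If $\Phi(P_{\{i\}})={\succcurlyeq_i}$ for all concerned $i$, continuity gives $\Phi(P)={\succcurlyeq_i}$ for all of them, which is impossible when they disagree. The natural repair is to impose the axiom for each fixed set of concerned agents. The repaired axiom requires society's normalized expected utilities to converge uniformly whenever $P^n\to P$ and $\Phi(P)$ is not complete indifference. It implies ours, and all continuous SWFs that we construct satisfy it.

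\section{Characterization with Fewer Axioms}\label{sec:results}

In a \textbf{common utility profile}, all agents are concerned and all utility functions are parallel. A profile is \textbf{generic} if
\begin{enumerate}[label=(\roman*),nosep]
\item every concerned agent has a best and a worst outcome;
\item any two concerned agents have different beliefs and non-parallel utility functions; and
\item in case all agents are concerned, the beliefs span a space of dimension at least three, and so do the utility functions.
\end{enumerate}
Among the profiles with a given set of concerned agents, the generic ones are dense (Lemma~\ref{lem:dense}). If $O$ is finite, they also form an open set.

The first step uses only three axioms. They fix the utility weights at generic profiles. They also fix the belief weights, unless the SWF systematically favors one agent over another.

\begin{proposition}\label{prop:generic}
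Let $\Phi$ satisfy restricted monotonicity, independence of redundant acts, and faithfulness. Then there is $w\in\mathbb R^I_{++}$ such that $\sum_{i\in I_P}w_iu_i$ is a utility function of $\Phi(P)$ at every generic profile $P$. Moreover, exactly one of the following holds.
\begin{enumerate}[label=(\alph*),nosep]
\item There is $v\in\mathbb R^I_{++}$ such that, at every generic profile, $\Phi(P)$ is represented by
\begin{equation}\label{eq:weighted}
\frac{\sum_{i\in I_P}v_i\pi_i}{\sum_{i\in I_P}v_i}\qquad\text{and}\qquad\sum_{i\in I_P}w_iu_i .
\end{equation}
\item There are agents $i\ne j$ such that society's belief is $\pi_i$ at every generic profile with $I_P=\{i,j\}$, mutually singular beliefs, and $\{0,1\}$-valued utility functions.
\end{enumerate}
\end{proposition}

With continuity, we can say what happens in case (b) and at the other profiles. A \textbf{ranking} is a complete and transitive relation on $I$. Let $T(P)$ be the set of highest-ranked agents in $I_P$. Given a ranking and $v,w\in\mathbb R^I_{++}$, the corresponding \textbf{hierarchical SWF} is represented by
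\begin{equation}\label{eq:hier}
\frac{\sum_{i\in T(P)}v_i\pi_i}{\sum_{i\in T(P)}v_i}\qquad\text{and}\qquad\sum_{i\in I_P}w_iu_i .
\end{equation}
A set of two agents is a \textbf{block} if each other agent is ranked strictly above both or strictly below both. A block \textbf{leads} at $P$ if its members are concerned and all other concerned agents are ranked strictly below them. If all agents are tied, there is no block and \eqref{eq:hier} reduces to \eqref{eq:weighted}.

\begin{proposition}\label{prop:ranking}
Let $\Phi$ satisfy restricted monotonicity, independence of redundant acts, faithfulness, and continuity. Then there are a ranking and $v,w\in\mathbb R^I_{++}$ such that $\Phi(P)$ is represented by \eqref{eq:hier} at every profile, with two possible exceptions.
\begin{enumerate}[label=(\alph*),nosep]
\item If a block $J$ leads, the belief may be another affine combination of the beliefs of the two agents in $J$, one that depends only on $P_J$.
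\item At a common utility profile, society may be completely indifferent.
\end{enumerate}
Conversely, every hierarchical SWF satisfies the four axioms.
\end{proposition}

Anonymity forces all agents to be tied and to have equal weights. This gives the main result.

\begin{theorem}\label{thm:main}
Let $\Phi$ satisfy restricted monotonicity, independence of redundant acts, faithfulness, and anonymity.
\begin{enumerate}[label=(\roman*),nosep]
\item $\Phi$ is BARU at every generic profile.
\item If $\Phi$ is also continuous, it is BARU at every non-common utility profile. At a common utility profile, it is either BARU or complete indifference.
\end{enumerate}
Conversely, BARU satisfies all five axioms.
\end{theorem}

BARU satisfies no belief imposition, and that axiom is silent when society is completely indifferent. By part (ii), it is therefore a consequence of the other five.

For SWFs that need not be anonymous, no belief imposition can be replaced by the requirement that each agent's belief matters somewhere. Say that $\Phi$ \emph{ignores the belief of $k$} if a change in $\pi_k$ alone never affects $\Phi$ at a non-common utility profile with all agents concerned.

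\begin{corollary}\label{cor:weighted}
Let $\Phi$ satisfy the four axioms of Proposition~\ref{prop:ranking}. It has the form \eqref{eq:weighted} at all non-common utility profiles, for some $v,w\in\mathbb R^I_{++}$, if and only if it ignores no agent's belief.
\end{corollary}

\begin{remark}[Common utility profiles]\label{rem:common}
The exception in Theorem~\ref{thm:main}(ii) does occur. The SWF that is completely indifferent when all agents have the same preference relation, and is BARU otherwise, satisfies the five axioms. \citet[Remark 4]{Brandl} suggests a way to exclude it: require in restricted monotonicity that a weak preference of $\Phi(P_{\sim i})$ for $f$, together with a weak (strict) preference of $i$ for $f$, gives a weak (strict) preference of $\Phi(P)$ for $f$. This works here as well. If BARU is not complete indifference at a common utility profile, take an agent $i$ with the majority's utility function and outcomes $x\succ_i y$. By Theorem~\ref{thm:main}, $\Phi(P_{\sim i})$ weakly prefers $x$, so $\Phi(P)$ strictly prefers $x$. With this version of monotonicity, an SWF satisfies the five axioms if and only if it is BARU at all profiles.
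\end{remark}

\begin{remark}[Weakening anonymity]\label{rem:transitive}
Theorem~\ref{thm:main} holds if $\Phi$ is invariant only under some group of permutations that acts transitively on $I$. Invariance under one cyclic permutation of all agents is enough.
\end{remark}

\section{Independence of the Axioms}\label{sec:independence}

Each of the next five SWFs satisfies four of the axioms and differs from BARU at a non-common utility profile. Hence no axiom can be dropped from Theorem~\ref{thm:main}(ii). All but Function~\ref{f:shared} differ from BARU at a generic profile, so no axiom can be dropped from part (i) either. They are variants of the examples in \citet[Section 4]{Brandl}, two of which go back to \citet{DM}. Appendix~\ref{app:examples} verifies the axioms.

\begin{swf}[No restricted monotonicity]\label{f:image}
Give both the belief and the utility function of agent $i$ the weight
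\[
c_i(P)=\sup_f\Big(\ev_i(f)+\sum_{j\in I_P}\ev_j(f)\Big).
\]
Suppose only agents 1 and 2 are concerned, their beliefs are equal, and $(u_1,u_2)$ has range $\{(0,0),(0,1),(1,\frac12)\}$. Then $c_1=\frac52$ and $c_2=2$. The weights stay unequal when the beliefs differ slightly. At such a profile, both the belief and the utility function differ from those of BARU.
\end{swf}

\begin{swf}[No independence of redundant acts]
Fix an outcome $x$. Use the average belief and $\sum_{i\in I_P}(1+u_i(x))u_i$.
\end{swf}

\begin{swf}[No faithfulness]
Fix $u_0\in\cU$. Use $u_0+\sum_{i\in I_P}u_i$ together with the average belief, or with a fixed belief if $I_P=\emptyset$.
\end{swf}

\begin{swf}[No continuity]\label{f:shared}
Use the average belief and $\sum_{i\in I_P}n_iu_i$, where $n_i$ counts the agents whose relation is $\succcurlyeq_i$.
\end{swf}

\begin{swf}[No anonymity]\label{f:unequal}
Use \eqref{eq:weighted} with weights that are not all equal.
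\end{swf}

Function~\ref{f:image} also shows that exception (a) in Proposition~\ref{prop:ranking} is needed for every block.

\begin{swf}[A block with variable weights]\label{f:block}
Take a hierarchical SWF whose ranking has a block $J$. Whenever $J$ leads, replace the belief by the one that Function~\ref{f:image} assigns to $P_J$. The result satisfies the four axioms of Proposition~\ref{prop:ranking}.
\end{swf}

We turn to the numbers of agents and outcomes. For $|I|=2$, Function~\ref{f:image} satisfies all six axioms. For $|O|=3$, the space $V$ is a plane, and restricted monotonicity in effect only says on which side of a line society's utility function lies. That leaves room for a nonlinear change of coordinates.

\begin{swf}[Distorted relative utilitarianism]\label{f:distorted}
Let $|O|=3$ and $\theta(t)=3t^2-2t^3$. Define a bijection $H\colon V\to V$ by $H(cu)=c\,(\theta\circ u)$ for $c\ge0$ and $u\in\cU$. Use the average belief and the utility function
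\[
H^{-1}\Big(\sum_{i\in I_P}H(u_i)\Big).
\]
This SWF satisfies all six axioms. For two concerned agents with utilities $(1,0,0)$ and $(1,\frac12,0)$, it returns $(1,\theta^{-1}(\frac14),0)$, whereas BARU returns $(1,\frac14,0)$. These differ because $\theta(\frac14)=\frac5{32}$.
\end{swf}

\begin{theorem}\label{thm:range}
Let $|I|\ge2$ and $|O|\ge3$. The five axioms of Theorem~\ref{thm:main}, with or without no belief imposition, force BARU at all non-common utility profiles if and only if $|I|\ge3$ and $|O|\ge4$. If $|I|\ge3$ and $|O|=3$, they still force society's belief to be the average belief whenever society is not completely indifferent.
\end{theorem}

\section{Related Literature on Weights in Linear Aggregation}\label{sec:literature}

The closest work is \citet{Brandl}. Besides the model and the axioms, we take two ideas from it. One is to read restricted monotonicity as the two-person case of the theorem of \citet{GSS} (Lemma~\ref{lem:step}). The other is to build a sub-sigma-algebra on which two beliefs coincide (Lemma~\ref{lem:finite}). We prove both in the form we need and do not rely on Brandl's characterization.

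Recovering weights from overlapping groups by intersecting lines or planes is a familiar method. It is used with extended Pareto conditions by \citet{Dhillon} and \citet{BS}, and for beliefs by \citet{BGSS}; see \citet{BC} for a counterexample to one of Dhillon's claims. \citet{HO} allow zero weights and obtain weighted averages over the highest-ranked members of a group, as in \eqref{eq:hier}. They assume that the aggregate of any two disjoint groups is a convex combination of the groups' aggregates, and that every member is tied with two others. We can add only one agent at a time, have no sign restriction on belief weights, and must show that weights and ranks do not vary with preferences.

\citet{Sprumont} and \citet{PS} characterize forms of relative utilitarianism with independence axioms that apply as soon as the retained alternatives include a best and a worst one for each agent. Such axioms are stronger than independence of redundant acts. Our proof exploits that, for sets of outcomes, the difference disappears when beliefs are mutually singular. The part of the axiom that concerns sub-sigma-algebras is related to the marginalization property of \citet{McConway}, which leads to linear pooling. \citet{Dietrich} instead requires consistency with Bayesian updating and obtains geometric pooling.

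\section{Discussion}

\paragraph{The role of disagreement}
The proof depends on profiles with sharply different beliefs. It does not apply to the domain in which all agents share one belief, and so it does not remove continuity from the theorem of \citet{DM}. On the other hand, it needs no structure on the state space. In particular, we never assume that a given belief is singular to some other belief.

\paragraph{What is not classified}
Proposition~\ref{prop:ranking} confines variable belief weights to leading blocks, but it does not list the rules that a block may use. Likewise, Theorem~\ref{thm:range} does not describe all solutions for two agents or three outcomes.

\appendix
\section*{APPENDIX: Proofs}

We use three standard facts.
\begin{enumerate}[label=(F\arabic*),nosep]
\item The joint range of finitely many finite non-atomic measures is convex \citep{Lyapunov}. So any event can be split in prescribed proportions simultaneously for finitely many beliefs. In particular, any finitely supported lottery is the distribution of a single finitely valued act under all of them.
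\item Suppose two preference relations coincide on $\cA(\cE',O')$ and their beliefs are non-atomic on $\cE'$. Then their utility functions coincide on $O'$ up to a positive affine transformation. Unless these are constant on $O'$, the beliefs coincide on $\cE'$ \citep{Savage}.
\item The mean of a bounded random vector in $\mathbb R^2$ lies in the convex hull of its values.
\end{enumerate}

Let $\psi(P)\in V$ be society's normalized utility function, with $\psi(P)=0$ for complete indifference. If $\psi(P)\ne0$, let $\phi(P)$ be society's belief. We regard elements of $V$ as linear functionals on the space $D$ of finitely supported signed measures on $O$ with total mass zero. Each element of $D$ is a positive multiple of a difference of two lotteries.

In Appendices~\ref{app:rm} to~\ref{app:cont}, $\Phi$ satisfies restricted monotonicity, independence of redundant acts, and faithfulness. All lemmas except Lemmas~\ref{lem:basic} to~\ref{lem:pairs} hold for $|O|=3$ as well.

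\section{Implications of Restricted Monotonicity}\label{app:rm}

\begin{lemma}\label{lem:step}
Let $i\in I_P$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $I_P=\{i\}$, then $\Phi(P)={\succcurlyeq_i}$.
\item $\psi(P)=a\psi(P_{\sim i})+bu_i$ for some $a,b\in\mathbb R$. If $u_i\notin\spn\{\psi(P_{\sim i})\}$, then $b>0$ and $\psi(P)\ne0$.
\item If $\psi(P)$ and $\psi(P_{\sim i})$ are nonzero, $\phi(P)$ is an affine combination of $\phi(P_{\sim i})$ and $\pi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By faithfulness, restricted monotonicity applies with $M=\{\pi_i\}$ to any two acts.

(b) By (F1), we can realize finitely supported lotteries by acts about which the agents and both social relations agree. So if $d\in D$ and $\psi(P_{\sim i})(d)=0$, then $\psi(P)(d)$ has the same sign as $u_i(d)$. Thus $\psi(P)$ vanishes on the common kernel of $\psi(P_{\sim i})$ and $u_i$ and is a linear combination of them. If $u_i\notin\spn\{\psi(P_{\sim i})\}$, some $d$ has $\psi(P_{\sim i})(d)=0<u_i(d)$. Then $bu_i(d)=\psi(P)(d)>0$.

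(c) Let $\Phi(P)$ strictly prefer outcome $x$ to outcome $y$. If $\phi(P_{\sim i})(E)=\pi_i(E)=\frac12$, restricted monotonicity makes $\Phi(P)$ indifferent between $xEy$ and $yEx$, so $\phi(P)(E)=\frac12$. The set
\[
K=\big\{\big(\phi(P_{\sim i})(E)-\tfrac12,\ \pi_i(E)-\tfrac12,\ \phi(P)(E)-\tfrac12\big)\colon E\in\cE\big\}
\]
is convex and symmetric about $0$. Every vector in its span is therefore a multiple of one in $K$, and $(0,0,1)$ is not in the span. Hence there are $a,b$ with $\phi(P)-\frac12=a(\phi(P_{\sim i})-\frac12)+b(\pi_i-\frac12)$. Evaluating at $\Omega$ gives $a+b=1$.
\end{proof}

A \textbf{pair} is a generic profile with two concerned agents $i,j$. Applying Lemma~\ref{lem:step} to each of them gives
\[
\phi(P)=\alpha_i\pi_i+\alpha_j\pi_j\qquad\text{and}\qquad\psi(P)\equiv\rho_iu_i+\rho_ju_j
\]
with $\alpha_i+\alpha_j=\rho_i+\rho_j=1$ and $\rho_i,\rho_j>0$. These numbers are unique. We call them the \textbf{belief weights} and \textbf{utility weights} of the pair.

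A profile is \textbf{independent} if the concerned agents' beliefs are linearly independent, their utility functions lie in $\cU^*$ and are pairwise non-parallel, and $\psi(P_J)\ne0$ for all nonempty $J\subset I_P$. A \textbf{triple} has three concerned agents, linearly independent beliefs, and linearly independent utility functions in $\cU^*$. We abbreviate $P_{\{i,j\}}$ to $P_{ij}$.

\begin{lemma}\label{lem:proportional}
\begin{enumerate}[label=(\alph*),nosep]
\item If $P$ is independent and $I_P\neq\emptyset$, then $\phi(P)=\sum_{i\in I_P}\lambda_i\pi_i$ for a unique $\lambda$ with sum $1$. For all distinct $i,j\in I_P$, the vector $(\lambda_i,\lambda_j)$ is a real multiple of the belief weights of $P_{ij}$.
\item A triple $P$ is independent. It has $\psi(P)=\sum_{i\in I_P}\kappa_iu_i$ with all $\kappa_i>0$, and $(\kappa_i,\kappa_j)$ is a multiple of the utility weights of $P_{ij}$.
\end{enumerate}
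\end{lemma}

\begin{proof}
(a) Start from $P_{ij}$ and restore the other agents one at a time. By Lemma~\ref{lem:step}(c), $\phi(P)$ is an affine combination of $\phi(P_{ij})$ and the other beliefs. Now use linear independence. (b) For each labeling of the agents, Lemma~\ref{lem:step}(b) gives $\psi(P)=a\psi(P_{ij})+bu_k$ with $b>0$.
\end{proof}

The next lemma supplies preferences in general position.

\begin{lemma}\label{lem:perturb}
Every belief is a limit of beliefs outside any given finite-dimensional space. Every $u\in\cU$ is a limit of functions in $\cU^*$ outside any given finite union of subspaces of $V$ of dimension at most two (at most one if $|O|=3$).
\end{lemma}

\begin{proof}
A segment that does not lie in a subspace meets it at most once. It follows by induction that if a convex set lies in none of finitely many subspaces, then each of its points is a limit of points of the set that avoid them all.

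The beliefs form a convex set. Its span has infinite dimension, since conditioning yields any number of mutually singular beliefs. For utility functions, truncating near $0$ and $1$ and rescaling shows that $\cU^*$ is dense in $\cU$. So let $u(x)=1$ and $u(y)=0$. The functions in $\cU$ with these two values form a convex subset of $\cU^*$. Its span has dimension at least three if $|O|\ge4$, and two if $|O|=3$.
\end{proof}

\section{Implications of Independence of Redundant Acts}\label{app:ira}

\subsection{Two Concerned Agents}

\begin{lemma}\label{lem:transfer}
Let $P,P'$ be pairs with agents $i,j$, and let $\cA(\cE',O')$ be co-redundant for both. Suppose each agent has the same belief on $\cE'$ and the same utility function on $O'$ in both pairs. If $\pi_i\ne\pi_j$ on $\cE'$ and $u_i,u_j$ are not parallel on $O'$, then $P$ and $P'$ have the same weights.
\end{lemma}

\begin{proof}
On $\cE'$, both social beliefs are absolutely continuous with respect to $\pi_i+\pi_j$ and hence non-atomic. The social relations coincide on $\cA(\cE',O')$, so (F2) applies. As $u_i,u_j$ are not parallel on $O'$, the utility weights are the same and society's utility function is not constant on $O'$. Thus $\phi(P)=\phi(P')$ on $\cE'$, which determines the belief weights.
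\end{proof}

A pair is \textbf{finite} if $\pi_i=\sum_{r}a_r\mu_r$ and $\pi_j=\sum_{r}b_r\mu_r$ for finitely many mutually singular beliefs $\mu_1,\dots,\mu_R$.

\begin{lemma}\label{lem:finite}
The weights of a finite pair do not change when $\mu_1,\dots,\mu_R$ are replaced by other mutually singular beliefs $\mu_1',\dots,\mu_R'$.
\end{lemma}

\begin{proof}
Suppose first that there is a partition $(E_r)$ of $\Omega$ with $\mu_r(E_r)=\mu_r'(E_r)=1$. Repeated halving with (F1) gives nested partitions of each $E_r$, the $n$th of which has $2^n$ cells of probability $2^{-n}$ under both $\mu_r$ and $\mu_r'$. Let $\cE'$ be generated by all cells. The cells and $\emptyset$ are closed under intersection, so $\mu_r=\mu_r'$ on $\cE'$. These measures are non-atomic on $\cE'$ because the cells become arbitrarily small. Since $\cE'$ contains every $E_r$, we have $\pi_i\ne\pi_j$ on $\cE'$.

Let $f$ be an act. By (F3), for each $r$ there is a finitely supported lottery $q_r$ under which $(u_i,u_j)$ has mean $\int(u_i,u_j)\circ f\,d\mu_r$. Working on each $E_r$ separately, choose an $\cE'$-measurable act with distribution $q_r$ under $\mu_r$ for all $r$. Both agents are indifferent between this act and $f$. So $\cA(\cE',O)$ is co-redundant for the original pair, and likewise for the new one. Lemma~\ref{lem:transfer} applies.

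In general, choose an event $F$ of probability $\frac12$ under every $\mu_r$ and $\mu_r'$. In the chain
\[
(\mu_r)_r,\qquad(\mu_r(\cdot\mid F))_r,\qquad(\mu_r'(\cdot\mid\Omega\setminus F))_r,\qquad(\mu_r')_r,
\]
any two consecutive families admit a common partition as above.
\end{proof}

A pair is \textbf{basic} if its beliefs are mutually singular and at least one of its utility functions is $\{0,1\}$-valued.

\begin{lemma}\label{lem:basic}
All basic pairs with the same agents $i,j$ have the same weights.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, we may fix the beliefs, with $\pi_i(E)=1$ and $\pi_j(E)=0$. A pair is then described by the map $u=(u_i,u_j)\colon O\to[0,1]^2$. Call a three-element set $O'$ a \emph{frame} for $u$ if both coordinates take the values $0$ and $1$ on $O'$ and $u(O')$ does not lie on a line. Acts in $\cA(\cE,O')$ attain every vector of expected utilities in $[0,1]^2$: mix the best and worst outcomes of $i$ on $E$, and those of $j$ elsewhere. So this set is co-redundant. By Lemma~\ref{lem:transfer}, two maps that coincide on a frame have the same weights.

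A \emph{corner map} is an injection $\tau$ from a set of three outcomes to $\{0,1\}^2$. Any map from finitely many outcomes to $[0,1]^2$ extends to a measurable map $O\to[0,1]^2$. The domain of $\tau$ is a frame for each of its extensions, so they all have the same weights $W(\tau)$. Two corner maps that coincide where both are defined have a common extension and thus the same value of $W$.

We can therefore exchange an outcome in the domain for one outside it, and give the new outcome any corner not held by the other two, without changing $W$. This is possible because $|O|\ge4$. Such exchanges lead to any desired domain. Exchanging an outcome out and back in moves it to the unused corner, and these moves connect all corner maps on a given domain. Hence $W$ is constant.

Now let $u$ be basic, say with $u_j$ being $\{0,1\}$-valued. Choose $x,y$ with $u_i(x)=0$ and $u_i(y)=1$. Then $u(x)$ and $u(y)$ are distinct corners. As $u_i,u_j$ are not parallel, some $u(z)$ is off the line through them. If $u_j(x)=u_j(y)$, then $u_j(z)$ is the other value in $\{0,1\}$. In either case, $\{x,y,z\}$ is a frame. Let $u'$ coincide with $u$ on this frame and send a fourth outcome to a third corner. Then $u'$ has the same weights as $u$ and extends a corner map.
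\end{proof}

Write $\alpha_{ij}$ and $\rho_{ij}$ for the belief weight and the utility weight of $i$ in a basic pair with $j$. We call these weights \textbf{standard}. Note that $\alpha_{ij}\in[0,1]$, since it is society's probability of the event $E$ above. Rank $i$ weakly above $j$ if $i=j$ or $\alpha_{ij}>0$. Thus $i$ is strictly above $j$ exactly when $\alpha_{ji}=0$.

The indicator functions of three cells of a measurable partition of $O$ into four nonempty cells are linearly independent in $V$. Together with three mutually singular beliefs they give, for any three agents, a \emph{reference triple} whose three pairs are basic.

\begin{lemma}\label{lem:ranking}
The relation just defined is a ranking. There are $v,w\in\mathbb R^I_{++}$ such that $\rho_{ij}/\rho_{ji}=w_i/w_j$ for all $i\ne j$, and $\alpha_{ij}/\alpha_{ji}=v_i/v_j$ for all tied $i\ne j$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:proportional} to a reference triple for $i,j,k$. Part (b) gives $(\rho_{ij}/\rho_{ji})(\rho_{jk}/\rho_{kj})=\rho_{ik}/\rho_{ki}$. So $w$ is obtained by comparing everyone with one fixed agent. Part (a) gives $\lambda\ne0$ with
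\[
\alpha_{ji}\lambda_i=\alpha_{ij}\lambda_j,\qquad\alpha_{kj}\lambda_j=\alpha_{jk}\lambda_k,\qquad\alpha_{ki}\lambda_i=\alpha_{ik}\lambda_k .
\]
If $\alpha_{ij},\alpha_{jk}>0=\alpha_{ik}$, these equations force $\lambda_i=0$, then $\lambda_j=0$, and then $\lambda_k=0$. So the relation is transitive. It is complete because $\alpha_{ij}+\alpha_{ji}=1$. If the three agents are tied, no coordinate of $\lambda$ vanishes, and the ratios $\alpha_{ij}/\alpha_{ji}=\lambda_i/\lambda_j$ multiply like those of the utility weights. This yields $v$ on each class of tied agents.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $P$ be a triple with agents $i,j,k$. If $P_{ik}$ and $P_{jk}$ have standard utility weights, so does $P_{ij}$. The same holds for belief weights, provided $k$ is neither strictly above both $i$ and $j$ nor strictly below both.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:proportional}(b). For the second, the coefficient vectors $\lambda$ of $P$ and of a reference triple both sum to $1$ and solve
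\[
\alpha_{ki}\lambda_i=\alpha_{ik}\lambda_k\qquad\text{and}\qquad\alpha_{kj}\lambda_j=\alpha_{jk}\lambda_k .
\]
Since $k$ is not strictly below both, $\alpha_{ki}$ or $\alpha_{kj}$ is nonzero. The two equations are then linearly independent, and the two vectors coincide. If $\lambda_i=\lambda_j=0$, then $\alpha_{ik}=\alpha_{jk}=0$ and $k$ is strictly above both. So $(\lambda_i,\lambda_j)$ is a nonzero multiple of both the belief weights of $P_{ij}$ and the standard ones. These are therefore equal.
\end{proof}

\begin{lemma}\label{lem:pairs}
\begin{enumerate}[label=(\alph*),nosep]
\item A finite pair has standard utility weights. It has standard belief weights if its agents do not form a block.
\item Every pair has standard utility weights. If all agents are tied, every pair has standard belief weights.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the pair have agents $i,j$, and let $k$ be a third agent. If $\{i,j\}$ is not a block, choose $k$ to meet the proviso of Lemma~\ref{lem:triangle}. Fix an indicator function $u_k\notin\spn\{u_i,u_j\}$. The three agents keep their utility functions throughout the proof.

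(a) Choose $F$ with $\mu_r(F)=\frac12$ for all $r$. By Lemma~\ref{lem:finite}, we may replace each $\mu_r$ by $\mu_r(\cdot\mid F)$. Give $k$ a belief concentrated on $\Omega\setminus F$. In the resulting triple, both pairs that contain $k$ are basic, and Lemma~\ref{lem:triangle} applies.

(b) Call a pair \emph{correct} if it satisfies the claim. Finite pairs are correct by (a). If two pairs of a triple are correct, so is the third, by Lemma~\ref{lem:triangle}. Choose $E$ with $\pi_i(E)=\pi_j(E)=\frac12$ and put
\[
\mu=\pi_i(\cdot\mid E)\qquad\text{and}\qquad\nu=\pi_j(\cdot\mid\Omega\setminus E).
\]
Pairs with beliefs $(\pi_i,\mu)$, $(\mu,\nu)$, or $(\pi_j,\nu)$ are finite.

Consider the pair in which $i$ and $k$ have beliefs $\pi_i$ and $\nu$. If $\pi_i\in\spn\{\mu,\nu\}$, it is finite. Otherwise, giving $(i,j,k)$ the beliefs $(\pi_i,\mu,\nu)$ produces a triple whose other two pairs are finite. Either way, this pair is correct.

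Now give $(i,j,k)$ the beliefs $(\pi_i,\pi_j,\nu)$. This is a triple, because every belief in $\spn\{\pi_i,\pi_j\}$ gives $E$ probability $\frac12$ while $\nu(E)=0$. Both pairs that contain $k$ are correct. Hence so is the original pair.
\end{proof}

\subsection{More Concerned Agents}

Fix the ranking and $v,w$ from Lemma~\ref{lem:ranking}, and put $s(P)=\sum_{i\in I_P}w_iu_i$. The \emph{utility dimension} and the \emph{belief dimension} of a profile are the dimensions of the spans of the concerned agents' utility functions and beliefs.

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
If some $i$ is strictly above some $j$, case (b) holds. The two cases clearly exclude each other. It remains to show that $\psi(P)\equiv s(P)$ at generic profiles, and that the belief is as in \eqref{eq:weighted} when all agents are tied. Lemmas~\ref{lem:step}(a) and~\ref{lem:pairs}(b) cover $|I_P|\le2$. So let $P$ be generic with $|I_P|\ge3$, and write $s=s(P)$. Every $P_{\sim i}$ is generic, too. Each of the four steps is an induction on $|I_P|$.

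We need one observation. Suppose that four or more pairwise linearly independent vectors span a space of dimension at least three. Then at most one of them leaves only a plane when it is deleted. Indeed, if two did, the remaining vectors would span a plane containing both.

\step{1} Suppose the utility dimension is at least three. Call $i\in I_P$ \emph{removable} if $P_{\sim i}$ is a pair or has utility dimension at least three. For such $i$, we know $\psi(P_{\sim i})\equiv s-w_iu_i$, and Lemma~\ref{lem:step}(b) gives
\begin{equation}\label{eq:plane}
\psi(P)\in\spn\{s,u_i\}.
\end{equation}
At most one agent is not removable. If $s=0$, two instances of \eqref{eq:plane} give $\psi(P)=0$. Let $s\ne0$. The span of $s$ and the removable agents' utility functions contains every $u_i$. So $s,u_i,u_j$ are linearly independent for some removable $i,j$, and $\psi(P)=cs$ for some $c$. Since $cs=c(s-w_iu_i)+cw_iu_i$, Lemma~\ref{lem:step}(b) gives $c>0$.

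\step{2} Suppose the utility functions span a plane $L$. By induction, \eqref{eq:plane} holds for all $i\in I_P$. So $\psi(P)\in L$, and $\psi(P)=0$ if $s=0$. Let $s\ne0$. As $P$ is generic, some agent $l$ is not concerned. Give $l$ a belief outside the span of the others and a utility function in $\cU^*\setminus L$ (Lemma~\ref{lem:perturb}). The new profile is generic and covered by Step 1. Thus $s+w_lu_l\in\spn\{\psi(P),u_l\}$, which implies $\psi(P)=cs$. Using an agent $i$ with $u_i$ not parallel to $s$, we get $c>0$ as before.

\step{3} From now on, all agents are tied and $s\ne0$. Put $m=\sum_{i\in I_P}v_i\pi_i$, and suppose the belief dimension is at least three. Now call $i$ removable if, first, $P_{\sim i}$ is a pair or has belief dimension at least three and, second, $\psi(P_{\sim i})\ne0$. For such $i$, induction and Lemma~\ref{lem:step}(c) give $\phi(P)\in\spn\{m,\pi_i\}$.

The first requirement fails for at most one agent. So does the second, since its failure means $s=w_iu_i$. We claim that the span of $m$ and the removable agents' beliefs contains all beliefs in $P$. This is clear if at most one agent is not removable. Otherwise, some $i$ fails the first requirement and some $j\ne i$ fails the second. Then $|I_P|\ge4$, and two removable agents' beliefs span the plane that contains all beliefs but $\pi_i$. So the span contains $\pi_j$, and with $m$ it contains $\pi_i$.

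Hence $m,\pi_i,\pi_j$ are linearly independent for some removable $i,j$. It follows that $\phi(P)$ is a multiple of $m$.

\step{4} Suppose the beliefs span a plane $L$. Some $i\in I_P$ has $\psi(P_{\sim i})\ne0$, so $\phi(P)\in L$ by induction and Lemma~\ref{lem:step}(c). Again, some agent $l$ is not concerned. By Lemma~\ref{lem:perturb}, we can give $l$ a belief outside $L$ and a utility function not parallel to $s$ so that the new profile is generic. Step 3 and Lemma~\ref{lem:step}(c) give $m+v_l\pi_l\in\spn\{\phi(P),\pi_l\}$. So $\phi(P)$ is a multiple of $m$.
\end{proof}

\section{Implications of Continuity}\label{app:cont}

\begin{lemma}\label{lem:dense}
Every profile is a limit of independent profiles, which can be taken to be generic if $|O|\ge4$. Every pair is a limit of finite pairs.
\end{lemma}

\begin{proof}
Perturb the concerned agents one after another with Lemma~\ref{lem:perturb}. Move $\pi_i$ out of the span of the earlier beliefs. Move $u_i$ into $\cU^*$ and off the line through $\psi(P_J)$ for every nonempty set $J$ of earlier, already perturbed agents. By Lemma~\ref{lem:step}(a) and (b), the result is independent. If $|O|\ge4$, also move the third utility function out of the span of the first two. The result is then generic.

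For a pair, let $\mu=\frac12(\pi_i+\pi_j)$. Partition $\Omega$ into finitely many events $E_r$ of positive $\mu$-measure on each of which $d\pi_i/d\mu=2-d\pi_j/d\mu$ varies by at most $\varepsilon$, up to null sets. For $l\in\{i,j\}$, the belief $\sum_r\pi_l(E_r)\mu(\cdot\mid E_r)$ is within $\varepsilon$ of $\pi_l$. The two new beliefs are distinct for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\Phi$ be continuous, $P^n\to P$, and $\psi(P)\ne0$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\psi(P^n)\ne0$ for large $n$, and $\phi(P^n)(E)\to\phi(P)(E)$ for every event $E$.
\item If $\psi(P^n)\equiv s^n$ and the functions $s^n$ converge uniformly to a non-constant $s$, then $\psi(P)\equiv s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By continuity along subsequences, each strict preference of $\Phi(P)$ holds under $\Phi(P^n)$ for large $n$. Fix outcomes $x,y$ such that $\Phi(P)$ strictly prefers $x$. Suppose $\phi(P)(E)<k/N\le1$ for integers $k,N$. Partition $\Omega$ into $N$ cells of equal $\phi(P)$-probability, and let $F_1,\dots,F_N$ be the unions of $k$ cyclically consecutive cells. Then $\Phi(P)$ strictly prefers each $xF_ry$ to $xEy$. For large $n$, it follows that $\phi(P^n)(E)<\phi(P^n)(F_r)$ for all $r$. Averaging over $r$ gives $\phi(P^n)(E)<k/N$. Thus $\limsup_n\phi(P^n)(E)\le\phi(P)(E)$ for every event. Apply this to the complement as well.

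(b) Let $q,q'$ be finitely supported lotteries with $s(q-q')>0$. Realize them under $\phi(P)$ by finitely valued acts $f,g$. By (a), $\Phi(P^n)$ prefers $f$ to $g$ for large $n$, so $\psi(P)(q-q')\ge0$. A nonzero functional on $D$ that is nonnegative on the half-space $\{s>0\}$ is a positive multiple of $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ranking}]
The converse is proved in Appendix~\ref{app:examples}.

\step{1} We show that every profile has $\psi(P)=0$ or $\psi(P)\equiv s(P)$. If $s(P)\ne0$, this follows from Proposition~\ref{prop:generic} and Lemmas~\ref{lem:dense} and~\ref{lem:limit}(b).

Let $s(P)=0$ and $i\in I_P$. Since $s(P_{\sim i})=-w_iu_i\ne0$, the previous case and Lemma~\ref{lem:step}(b) make $\psi(P)$ a multiple of $u_i$. In a measurable partition of $O$ into four nonempty cells, some cell $B$ is such that $u_i$ has infimum $0$ and supremum $1$ on $O\setminus B$. Choose $c\in\{0,1\}$ so that $u_i$ is not identically $c$ on $B$. Obtain $P^n$ by replacing $u_i$ with $u_i+\frac1n(c-u_i)\mathbf 1_B\in\cU$. Then $s(P^n)$ is nonzero in $V$ and constant on $O\setminus B$. By the previous case, $\Phi(P^n)$ is indifferent among the outcomes in $O\setminus B$. By continuity, so is $\Phi(P)$. As $u_i$ is not constant there, $\psi(P)=0$.

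\step{2} Let $P$ be a non-common utility profile with $s(P)\ne0$. We show $\psi(P)\ne0$. If some $u_i$ is not parallel to $s(P)$, then $u_i\notin\spn\{\psi(P_{\sim i})\}$ by Step 1, and Lemma~\ref{lem:step}(b) applies. Otherwise, some agent $l$ is not concerned. Give $l$ a utility function not parallel to $s(P)$. If $\psi(P)=0$, Lemma~\ref{lem:step}(b) makes $u_l$ society's new utility function. By Step 1, $u_l\equiv s(P)+w_lu_l$, a contradiction.

\step{3} By Lemmas~\ref{lem:pairs}(a), \ref{lem:dense}, and~\ref{lem:limit}(a), every pair whose agents do not form a block has standard belief weights. Let $P$ be independent, with $\lambda$ as in Lemma~\ref{lem:proportional}(a).

Suppose no block leads. A block contained in $I_P$ that meets $T(P)$ would lead. So $P_{ik}$ has standard weights whenever $i\in T(P)$. This gives $\lambda_k=0$ for $k\notin T(P)$, and $\lambda$ is proportional to $v$ on $T(P)$. Thus $\phi(P)$ is as in \eqref{eq:hier}.

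Suppose $J=\{i,j\}$ leads, with $i$ weakly above $j$. For $k\in I_P\setminus J$, the position of $j$ shows that $\{i,k\}$ is not a block. Hence $\lambda_k=0$, and $\phi(P)=\phi(P_J)$.

\step{4} Let $P$ be any profile with $\psi(P)\ne0$, and approximate it by independent profiles. If no block leads, Step 3 and Lemma~\ref{lem:limit}(a) give the belief in \eqref{eq:hier}. If $J$ leads and $\psi(P_J)\ne0$, they give $\phi(P)=\phi(P_J)$. This is an affine combination of the two beliefs by Lemma~\ref{lem:step}.

Finally, let $J$ lead and $\psi(P_J)=0$. Approximate the utility function of one member of $J$ by functions not parallel to that of the other, using a sequence that depends only on $P_J$. The resulting profiles have $\psi(P^n_J)\ne0$, and $\psi(P^n)\ne0$ for large $n$. By the previous case, $\phi(P)$ is the eventwise limit of $\phi(P^n_J)$. It therefore depends only on $P_J$ and is an affine combination of the two beliefs.
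\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:transitive}]
Let $\Phi$ be invariant under a transitive group. Each of its elements $\eta$ maps basic pairs to basic pairs, so $\alpha_{\eta(i)\eta(j)}=\alpha_{ij}$ and $\rho_{\eta(i)\eta(j)}=\rho_{ij}$. The set of highest-ranked agents is thus nonempty and invariant, and so it equals $I$. By Lemma~\ref{lem:ranking}, the same is then true of the sets of maximizers of $v$ and of $w$. Hence all agents are tied and $v,w$ are constant. Propositions~\ref{prop:generic} and~\ref{prop:ranking} were proved for this ranking and these weights, and they give (i) and (ii). BARU is an anonymous hierarchical SWF, which gives the converse.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weighted}]
Formula \eqref{eq:weighted} ignores no belief. If all agents are tied, it holds by Proposition~\ref{prop:ranking}. Otherwise, let $k$ be a lowest-ranked agent. When everyone is concerned, $k\notin T(P)$. Nor is $k$ in a leading block, since a third agent would then be strictly below $k$. By Proposition~\ref{prop:ranking}, the belief of $k$ is ignored.
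\end{proof}

\section{The Examples and the Case of Three Outcomes}\label{app:examples}

\subsection{Verification of the Axioms}

Faithfulness and anonymity can be read off the definitions. We check the other axioms for the hierarchical SWFs, Functions~\ref{f:image} to~\ref{f:block}, and the SWF in Remark~\ref{rem:common}.

\emph{Independence of redundant acts.} Let $P,P'$ coincide on a set $\cA(\cE',O')$ that is co-redundant for both. An agent is concerned if and only if she has a strict preference on this set, so $I_P=I_{P'}$. Each outcome is indifferent to an act with values in $O'$, so each concerned agent's utility function has infimum $0$ and supremum $1$ on $O'$. By (F2), $u_i=u_i'$ on $O'$ and $\pi_i=\pi_i'$ on $\cE'$. Consequently, the \emph{image} $\{(\ev_i(f))_{i\in I_P}\colon f\text{ an act}\}$ is the same for both profiles.

The axiom therefore holds whenever beliefs and utility functions are combined with coefficients that depend only on $I_P$ and the image, even if a fixed $u_0$ is added. The image determines $c_i(P)$, $c_i(P_J)$, and which concerned agents have the same relation. This covers all claimed cases.

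\emph{Continuity.} The hierarchical SWFs and the functions other than Function~\ref{f:shared} are given by a belief and an unnormalized utility function that converge uniformly when $P^n\to P$. This implies our axiom and the repaired original. Both survive if society is made completely indifferent on a closed set of profiles, as in Remark~\ref{rem:common}.

\emph{Restricted monotonicity.} In all cases, the formula for the belief is a convex combination of the concerned agents' beliefs if there are any. It then suffices that passing from $P_{\sim i}$ to $P$ adds a positive multiple of $u_i$ to the formula for the utility function, and replaces the belief by a convex combination of the old one and $\pi_i$. This even gives the stronger axiom in Remark~\ref{rem:common}.

The condition is immediate for hierarchical SWFs and Functions 2 to~\ref{f:unequal}; for Function~\ref{f:shared}, the multiple is $2n_i-1$. Consider Function~\ref{f:block}. If $J$ leads at $P$ and $i\notin J$, the belief is unchanged. If $J$ leads at $P$ and $i\in J$, the old belief is that of the other member. If $J$ leads only at $P_{\sim i}$, the new belief is $\pi_i$. In the remaining case both beliefs are hierarchical.

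The SWF in Remark~\ref{rem:common} departs from BARU only at profiles with all agents concerned and $\Phi(P_{\sim i})={\succcurlyeq_i}$ for all $i$. There, restricted monotonicity demands only indifferences.

\subsection{Proof of Theorem~\ref{thm:range}}

Theorem~\ref{thm:main} shows that $|I|\ge3$ and $|O|\ge4$ suffice.

\step{1} Let $|I|=2$. Function~\ref{f:image} returns the relation of the only concerned agent if there is just one. If there are two, it combines their beliefs and utility functions with positive weights. So it satisfies restricted monotonicity and no belief imposition, in addition to the other four axioms.

\step{2} Let $|O|=3$. Then $\cU$ is a hexagon around the origin of the plane $V$. Its vertices are the indicator functions, and each side consists of the functions with a given best and a given worst outcome. The map $H$ of Function~\ref{f:distorted} is a homeomorphism that sends each side onto itself and fixes its endpoints. So it preserves the cyclic order of rays. It is odd, since $\theta(1-t)=1-\theta(t)$. As $\det(u,u')>0$ means that the rays through $u,u',-u$ are in counterclockwise order, we get
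\[
\operatorname{sign}\det(Hu,Hu')=\operatorname{sign}\det(u,u')\qquad\text{for all }u,u'\in V.
\]

To check restricted monotonicity, let $u$ and $u^+=H^{-1}(Hu+Hu_i)$ be the values of the formula at $P_{\sim i}$ and $P$. For acts $f,g$ as in the axiom, the new average belief induces the same distributions as the beliefs in $M$. Let $d\in D$ be their difference, so that $u(d)=0$. We need $u^+(d)$ and $u_i(d)$ to have the same sign. This is clear if $d=0$ or $u=0$. Otherwise, $u'\mapsto u'(d)$ is a nonzero multiple of $u'\mapsto\det(u,u')$, and
\[
\operatorname{sign}\det(u,u^+)=\operatorname{sign}\det(Hu,Hu+Hu_i)=\operatorname{sign}\det(u,u_i).
\]

For independence of redundant acts, recall that the two profiles have the same beliefs on $\cE'$ and the same utility functions on $O'$. This settles the case $O'=O$. If $|O'|\le2$, only society's ranking of the outcomes in $O'$ and its belief on $\cE'$ matter. Since $H$ preserves the ranking of outcomes, this ranking is given by $\sum_i\theta\circ u_i$, which is the same on $O'$ for both profiles. Faithfulness, continuity, anonymity, and no belief imposition are immediate.

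\step{3} Let $|O|=3$ and $|I|\ge3$, and let $\Phi$ satisfy the five axioms. Call a pair \emph{balanced} if its belief weights are equal.

First, consider a pair with mutually singular beliefs whose utility functions share a best outcome $x$ and a worst outcome $y$. Exchange the two utility functions. The set $\cA(\cE,\{x,y\})$ is co-redundant before and after, the agents' preferences on it are unchanged, and society strictly prefers $x$ to $y$. By (F2), the belief weights are unchanged. Next exchange the two beliefs. By Lemma~\ref{lem:finite}, the weights are again unchanged. The agents have now swapped their relations, so anonymity shows that the pair is balanced.

Second, suppose three concerned agents have linearly independent beliefs, $u_i,u_j$ are not parallel, and $u_k$ is a positive combination of them. Then $\psi(P_{ik})$ is a positive combination of $u_i$ and $u_j$, so $\psi(P)\ne0$ by Lemma~\ref{lem:step}(b). Thus $P$ is independent. By Lemma~\ref{lem:proportional}(a), if two of its pairs are balanced, so is the third.

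Now let $u,u'\in\cU$ be non-parallel. List $u=u^0,u^1,\dots,u^N=u'$, where the intermediate terms are the vertices of the hexagon in the open cone spanned by $u$ and $u'$, in order. Consecutive terms share a side, and $u^r$ is a positive combination of $u^0$ and $u^{r+1}$ for $0<r<N$. Apply the two observations inductively to three mutually singular beliefs with utility functions $u^0,u^r,u^{r+1}$. This shows that every pair with mutually singular beliefs is balanced.

For a finite pair, argue as in Lemma~\ref{lem:pairs}(a), giving the third agent the utility function $u_k\equiv u_i+u_j$. The second observation shows that the pair is balanced. By Lemmas~\ref{lem:dense} and~\ref{lem:limit}(a), all pairs are balanced. Lemma~\ref{lem:proportional}(a) then gives the average belief at all independent profiles. Lemmas~\ref{lem:dense} and~\ref{lem:limit}(a) extend this to every profile with $\psi(P)\ne0$. \qed

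\end{document}
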